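# Exact law of anomalous transport in steady Stokes flow past a lattice of obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how non-diffusing tracers spread in a steady, eddy-free plane flow through a doubly periodic array of no-slip obstacles. Let $\zeta^2(t)$ be the variance of the displacement. For every irrational direction of the mean flow, the lower limit of $\zeta^2/(t\ln t)$ is a constant $K$, which we express through the wall shear. The upper limit and the upper growth exponent are explicit functions of the continued fraction of the direction. For almost every direction the ratio is unbounded, and we give an asymptotic formula for it. For the golden mean we prove that $\zeta^2=Kt\ln t+O(t)$, in place of the numerically reported $t^{1.2}$, and find the growth of all other moments.

---

In a steady plane flow of an incompressible fluid, tracers follow the level lines of the stream function, and chaotic advection is excluded. Solid walls can nevertheless disperse a cloud of tracers, because a particle that comes close to a wall is delayed for a long time. Zaks and Straube [1] studied this effect numerically for Stokes flow through a square lattice of cylinders, with the golden mean as the inclination of the mean flow. They reported that the width of the cloud grows as $t^{0.6}$. Zaks and Nepomnyashchy [2,3] later related the growth of moments to the singularities of the passage time, replacing the dynamics by equidistant points or by a random walk. For flows with stagnation points, they describe the variance as a "trend", insensitive to the direction, modulated by a bounded "decoration".

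For solid walls, random-walk reasoning suggests a logarithmic enhancement of dispersion, an idea which goes back to Saffman [4]. Below we derive the transport law from the deterministic dynamics, with exact constants and for all irrational directions. No such direction supports a superdiffusive power law at all large times, and for almost all of them the ratio of the variance to $t\ln t$ is unbounded.

Consider a lattice with a unit square cell. Each cell contains one smooth, simply connected obstacle $\Gamma$ and fluid of area $\phi$. The velocity is $\mathbf V=(\partial_y\Psi,-\partial_x\Psi)$, where $\Psi-\alpha y+\beta x$ is periodic and smooth up to the wall, and $\mathbf V=0$ on $\partial\Gamma$. Let $\omega=\partial_n^2\Psi|_{\partial\Gamma}$ be the wall shear.

We call the flow *eddy-free* if $\mathbf V\ne0$ off the wall and $\omega$ has exactly two zeros, both simple. This is the type of pattern described numerically in [1]. We prove below that Stokes flow, $\Delta\Delta\Psi=0$, past thin cylinders is eddy-free. The Stokes equation is needed nowhere else.

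Let the initial position be uniformly distributed over the fluid in a cell. Since $\Psi$ is conserved, the displacement across the mean flow is bounded. The displacement $\xi(t)$ along it has mean $\bar Vt$, where $\bar V=\sqrt{\alpha^2+\beta^2}/\phi$, and variance $\zeta^2(t)$. Put

$$
\gamma_\pm=\int_{\pm\omega>0}\frac{dl}{\sqrt{2|\omega|}},\qquad K=\frac{\bar V^2}{\phi}\,(\gamma_+^2+\gamma_-^2). \tag{1}
$$

Let $\sigma=\alpha/\beta$ be irrational, with partial quotients $a_j$ and convergents $p_j/q_j$. Define

$$
A=\limsup_j\frac{a_{j+1}}{\ln q_j},\qquad \nu=\limsup_j\frac{\ln q_{j+1}}{\ln q_j},\qquad f_j=\frac{|q_j\alpha-p_j\beta|}{\phi},
$$

$$
\lambda(v)=\frac1v\sum_{l\ge1}\frac{\sin^2\pi lv}{\pi^2l^3},\qquad \Lambda=\max_{v>0}\lambda(v). \tag{2}
$$

The values $A=\infty$ and $\nu=\infty$ are allowed. The sign $\sim$ means that the ratio tends to 1, and $\asymp$ that it stays between positive constants. Constants $c,C$ may depend on the flow.

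**Theorem 1.** *For every eddy-free flow with irrational $\sigma$,*

$$
\liminf_{t\to\infty}\frac{\zeta^2(t)}{t\ln t}=K,\qquad \limsup_{t\to\infty}\frac{\zeta^2(t)}{t\ln t}=K(1+\Lambda A), \tag{3}
$$

$$
\limsup_{t\to\infty}\frac{\ln\zeta^2(t)}{\ln t}=2-\frac1\nu . \tag{4}
$$

*If $\nu=1$, then*

$$
\zeta^2(t)\sim Kt\Big[\ln t+\sum_j a_{j+1}\,\lambda(f_jt)\Big]. \tag{5}
$$

Thus $\zeta^2\sim Kt\ln t$ holds if and only if $a_{j+1}=o(\ln q_j)$. Almost every $\sigma$ has $\nu=1$ and $A=\infty$, by the metric theory of continued fractions [5]. For directions such as the golden mean we can describe the distribution as well.

**Theorem 2.** *Suppose in addition that the $a_j$ are bounded, and let $X=\bar Vt-\xi(t)$ be the lag. For $t\ge1$, every tracer has $X\ge-C\sqrt t$. If $x/\sqrt t\to\infty$ and $x\le\bar Vt/2$, then $\mathrm{Prob}(X>x)\sim Kt/x^2$. Moreover,*

$$
\langle|X|^m\rangle\ \begin{cases}\asymp t^{m/2}, & 0<m<2,\\[1mm] =Kt\ln t+O(t), & m=2,\\[1mm] \sim\dfrac{m}{m-2}\,K\bar V^{m-2}\,t^{m-1}, & m>2.\end{cases} \tag{6}
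$$

We begin with the flow pattern, using Hasimoto's method of periodic fundamental solutions [6].

**Lemma 1.** *Stokes flow past circular cylinders of sufficiently small radius $R$ is eddy-free in every direction. As $R\to0$, $K\sim\frac12B(\frac14,\frac12)^2\,\bar VR^3\ln(1/R)$, where $B$ is the beta function.*

*Proof.* Center a cylinder at the origin, and let $G_0$ be an even periodic solution of $\Delta\Delta G_0=\delta(\mathbf x)-1$. For a unit vector $\mathbf e$ write $Y=\mathbf e\cdot\mathbf x=r\sin\vartheta$. Since $G_0-r^2\ln r/(8\pi)$ is smooth and even in the cell,

$$G_1=4\pi\,\mathbf e\cdot\nabla G_0=Y\ln r+\ell(\mathbf x)+O(r^3),$$

with $\ell$ linear and a smooth remainder. The function

$$\Psi_0=\big(\ln\tfrac1R-\tfrac12\big)Y-\ell+G_1+\tfrac14R^2\Delta G_1=R\,\chi(r/R)\sin\vartheta+E$$

is biharmonic in the fluid and has a periodic gradient. Here $\chi(\rho)=\rho\ln\rho-\rho/2+1/(2\rho)$, and $|\nabla^iE|\le C_ir^{3-i}$ for $r\ge R$. Note that $\chi(1)=\chi'(1)=0$ and $\chi''>0$.

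Let $\Psi_1$ be the periodic biharmonic function which cancels $E$ and $\nabla E$ on the wall. It minimizes $\|\nabla^2\Psi_1\|_2$ under these conditions. Comparison with $-E$, cut off at $r=2R$, gives $\|\nabla^2\Psi_1\|_2\le CR^2$. Rescaled interior and boundary elliptic estimates then give $|\nabla^i\Psi_1|\le C_iR^2r^{1-i}$ for $i\ge2$. Integration from the wall gives $|\nabla\Psi_1|\le CR^2\ln(1/R)$.

The sum $\Psi=\Psi_0+\Psi_1$ is an exact Stokes flow. Its mean gradient $\mathbf e\ln(1/R)+O(1)$ is linear in $\mathbf e$, so all directions occur. Throughout the cell $\mathbf e\cdot\nabla\Psi=\ln(r/R)+O(1)$. Hence $\mathbf V\neq0$ for $\rho=r/R\ge\rho_0$, with $\rho_0$ independent of $R$.

On $1\le\rho\le\rho_0$, the function $\Psi/R$ tends to $\chi\sin\vartheta$ with all derivatives, uniformly in $\mathbf e$. Both functions vanish to second order at $\rho=1$. Therefore

$$\frac1R\Big(\frac{\partial_\rho\Psi}{\rho-1},\frac{\partial_\vartheta\Psi}{(\rho-1)^2}\Big)\to\Big(\frac{\chi'\sin\vartheta}{\rho-1},\frac{\chi\cos\vartheta}{(\rho-1)^2}\Big)$$

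in $C^1$, and the limit has no zeros on the closed annulus. In particular $R\omega\to2\sin\vartheta$ in $C^1$. So the flow is eddy-free, with $\gamma_\pm\sim\frac12R^{3/2}B(\frac14,\frac12)$ and $\bar V\sim\ln(1/R)$. The formula follows because $K$ scales linearly with the velocity. ∎

Let us now view an eddy-free flow as a dynamical system on the torus. The exponent $1/2$ in the next lemma was identified in [1]. We also need the coefficients and the remainder.

**Lemma 2.** *There is a closed cross-section, with flux $Q$, on which the return map is a rotation in the coordinate $u=\Psi/Q \bmod 1$. The mean return time is $\bar\tau=\phi/Q$. With a suitable origin, the return time is smooth for $u\ne0$, bounded away from zero, and*

$$
\tau(u)=\gamma_\pm|Qu|^{-1/2}+\tau_1(u),\qquad |\tau_1'(u)|\le C/|u|\qquad(0<\pm u\le\tfrac12). \tag{7}
$$

*If $n(t)$ is the number of crossings during $(0,t]$, then $\xi(t)=\bar V\bar\tau\,n(t)+O(1)$.*

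*Proof.* Set $\Psi=0$ on one obstacle, and let $z$ be the distance from it. Near the wall $\Psi=z^2w$, where $w$ is smooth and equals $\omega/2$ on the wall. The field $\mathbf V/z$ extends smoothly to the wall, and its only zeros there are two hyperbolic saddles. The front saddle receives one separatrix from the fluid, and the rear saddle emits one. Both wall arcs run from front to rear.

There is no closed streamline and no connection from rear to front. Indeed, $\Psi$ has zero increment around such a curve, completed along the wall if necessary. Since $\sigma$ is irrational, the curve bounds a disc. Then $\Psi$ has an extremum inside the fluid part of the disc, contrary to $\mathbf V\ne0$. For a streamline encircling the obstacle, this uses the fact that $\Psi$ takes both signs near the wall.

A streamline other than the separatrices accumulates at some point off the wall, so it crosses a short transversal twice. The usual closing construction gives a simple closed transversal. Its flux $Q$ is nonzero, so cutting the torus along it leaves an annulus. By the Poincaré–Bendixson theorem, all streamlines of this annulus except the two separatrices run from one boundary to the other.

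Conservation of $\Psi$ makes the return map a rotation, and the area element $|d\Psi\,dt|$ gives $\bar\tau=\phi/Q$. In the plane, a tracer stays at a bounded distance from a straight line and crosses successive translates of the section. Hence $\xi$ is a constant multiple of $n(t)$ up to a bounded error. Averaging identifies the constant.

Place $u=0$ on the incoming separatrix, and follow the streamline $\Psi=\psi$ with small $\psi>0$. Negative $\psi$ is treated in the same way. Near either saddle use the coordinates $(w,z)$, with smooth area density $\mu$. The time spent in the box $z\le z_0$, $w\le w_0$ is

$$\frac1{2\sqrt\psi}\int_{\psi/z_0^2}^{w_0}\mu\big(w,\sqrt{\psi/w}\big)\frac{dw}{\sqrt w}.$$

Write $\mu=\mu(w,0)+z\mu_1(w,z)$. The first term contributes $\psi^{-1/2}\int dl/\sqrt{2\omega}$ over the adjacent piece of wall, plus a smooth function of $\psi$. The second contributes $\frac12\int_{\psi/z_0^2}^{w_0}\mu_1(w,\sqrt{\psi/w})\,dw/w$, whose derivative in $\psi$ is $O(1/\psi)$.

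Between the boxes, $\sqrt\Psi=z\sqrt w$ is a smooth coordinate. The time spent there is $\psi^{-1/2}$ times a smooth function of $\sqrt\psi$, whose value at zero is again $\int dl/\sqrt{2\omega}$. The remaining parts of the turn take a time smooth in $\psi$. Adding the contributions gives (7). ∎

The rotation number is the ratio of the periods of $\Psi$ in some basis of the lattice. A change of basis preserves, for large $j$ and up to a shift of index, the $a_j$ and the lattice vectors $\pm(p_j,q_j)$ [7, §10.11]. It therefore preserves $A$, $\nu$ and the asymptotics (5), and we call the rotation number $\sigma$ again.

We have arrived at a special flow over a rotation. Such flows with power singularities are mixing [8]. Growth exponents of ergodic integrals are known for typical surface flows with degenerate saddles [9], and limit laws for ergodic sums are known when the rotation number is random [10]. Variances of ergodic sums of square-integrable functions are studied in [11]. Here the rotation number is fixed and arbitrary, and $\tau$ is not square integrable.

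From now on $\bar\tau$ is the unit of time. Put

$$b_\pm=\frac{\gamma_\pm}{\bar\tau\sqrt Q},\qquad b^2=b_+^2+b_-^2,\qquad Z_n(u)=\sum_{i<n}\big(\tau(u+i\sigma)-1\big).$$

Let $D(N)$ be the variance of $n(N)$ for integer $N$. By Lemma 2, $\zeta=\bar V\bar\tau\sqrt{D(\lfloor t\rfloor)}+O(1)$. Since $\bar V^2\bar\tau b^2=K$, it suffices to prove Theorem 1 for $D$, with $b^2$ in place of $K$ and $\delta_j=|q_j\sigma-p_j|$ in place of $f_j$.

We first collect some elementary facts. By (7), $\tau\asymp|u|^{-1/2}$ and $\|\tau(\cdot+v)-\tau\|_1\le C|v|^{1/2}$. Outside $J_q=\{|u|<1/(4q)\}$ the variation of $\tau$ is $O(\sqrt q)$. With $I_s=\{\tau>s\}$,

$$
s^2|I_s|=b^2+O\Big(\frac{\ln s}s\Big),\qquad s\int(\tau-s)_+\,du=b^2+O\Big(\frac{\ln s}s\Big). \tag{8}
$$

As $h\to+\infty$, the Fourier coefficients satisfy

$$
\hat\tau(h)=\frac{b_+e^{-i\pi/4}+b_-e^{i\pi/4}}{\sqrt{2h}}+O\Big(\frac{\ln h}h\Big). \tag{9}
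$$

Thus $2h|\hat\tau(h)|^2\to b^2$, and $\operatorname{Re}\hat\tau(h)>0$ for all but finitely many $h$.

From the theory of continued fractions [5,7] we use

$$\frac1{2q_{j+1}}<\delta_j<\frac1{q_{j+1}},\qquad \delta_{j-1}=a_{j+1}\delta_j+\delta_{j+1},\qquad \frac1{q_j\delta_j}=a_{j+1}+O(1).$$

Also, any $q_j$ consecutive points of an orbit are more than $1/(2q_j)$ apart.

The Denjoy–Koksma inequality [12] states that the sum of a function $g$ over $q=q_j$ consecutive points differs from $q\int g$ by at most the variation of $g$. Applied to $\tau$ outside $J_q$, it gives

$$
Z_q(u)=\sum_{i<q}(\tau\mathbf 1_{J_q})(u+i\sigma)+O(\sqrt q), \tag{10}
$$

where at most one term of the sum is nonzero. The same formula holds with $1/q$ in place of $\sigma$.

Finally, put $T_n(h)=\sin^2(\pi nh\sigma)/\sin^2(\pi h\sigma)$. For $n\le q_j$ and any set $\mathcal H$ of consecutive integers, the large sieve inequality [13] gives

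$$
\sum_{h\in\mathcal H}T_n(h)\le n\,(|\mathcal H|+2q_j). \tag{11}
$$

The variance has an exact expression through the $Z_n$. Crossings occur at unit rate and are uniformly distributed in $u$. Counting pairs of crossings, as for any stationary point process [14], gives

$$\langle n(N)(n(N)-1)\rangle=2\sum_{i\ge1}\int(N-i-Z_i)_+\,du.$$

Subtract $N^2-N=2\sum_{i\ge1}(N-i)_+$ and use $\int Z_i\,du=0$. The result is

$$
D(N)=2\sum_{s=0}^{N-1}\int(Z_{N-s}-s)_+\,du+2\sum_{s\ge1}\int(-Z_{N+s}-s)_+\,du. \tag{12}
$$

Every term is nonnegative and convex in $Z$.

We turn to lower bounds. The next lemma says that, whatever the direction, the rest of an orbit cannot on average compensate for a long delay.

**Lemma 3.** *For every $\varepsilon>0$ there is $L$ with the following property. Let $n$ be large, with $q=q_k\le n<q'=q_{k+1}$. If $s\ge L\sqrt n$ and $s\notin[\sqrt{q'}/L,\,L\sqrt{q'}]$, then*

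$$
\int(Z_n-s)_+\,du\ge(1-3\varepsilon)\,b^2n/s .
$$

*Proof.* Suppose first that $s>L\sqrt{q'}$. We use positivity of the Fejér kernel, a device familiar from discrepancy theory [15]. Let $J=J_{q'}$. For large $L$ we have $I_s\subset J$, and the intervals $J-i\sigma$, $0\le i<n$, are disjoint. Hence

$$\int(Z_n-s)_+\,du\ge n\int_{I_s}(F-s)\,du,\qquad F(u)=\sum_{|i|<n}\Big(1-\frac{|i|}n\Big)\big(\tau(u+i\sigma)-1\big).$$

The oscillation of $F-\tau$ on $J$ is at most twice the variation of $\tau$ outside $J$, so it is $O(\sqrt{q'})$.

Let $g$ be the triangular probability density on $J$, for which $\hat g\ge0$. Then

$$\int Fg\,du=\frac1n\sum_{h\ne0}\operatorname{Re}\hat\tau(h)\,T_n(h)\,\hat g(h)\ge-C.$$

Indeed, by (9) only finitely many $h$ give negative terms, and for each of them $T_n(h)$ is bounded in $n$. Since $\int\tau g\,du=O(\sqrt{q'})$, we get $F\ge\tau-C\sqrt{q'}\ge\tau-Cs/L$ throughout $J$. The claim follows from (8).

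Suppose now that $L\sqrt n\le s<\sqrt{q'}/L$, so that $n\le q'/L^4$. Put $\theta=\sigma-p_k/q$, which satisfies $|\theta|<1/(qq')$. By (10) for equally spaced points,

$$\sum_{l<q}Z_n(u+l/q)\ge\sum_{i<n}\big(\tau(u+i\theta)-C\sqrt q\big).$$

Choose $\eta=\eta(\varepsilon)\le1/4$ such that $C\sqrt q\le\varepsilon\tau(u)$ for $|u|\le2\eta/q$. The left side of the last display has period $1/q$. Jensen's inequality therefore gives, for all $n\le\eta q'$ and $s\ge0$,

$$
\int(Z_n-s)_+\,du\ge\int_{|u|\le\eta/q}\Big((1-\varepsilon)\sum_{i<n}\tau(u+i\theta)-qs\Big)_+du. \tag{13}
$$

Split the sum into consecutive blocks with lengths in $[q,2q)$. The function $x\mapsto(x-qs)_+$ is superadditive for $x\ge0$, so the blocks may be estimated separately.

For a block of length $n_0$ starting at $i_0$, integrate only over $I_s-i_0\theta$. This set lies in $|u|\le\eta/q$ if $L$ is large. The remaining shifts within the block are at most $2/q'$, so each changes $\int_{I_s}\tau$ by at most $C/\sqrt{q'}\le C/(Ls)$. Since $q\le n_0$, the block contributes at least

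$$n_0\Big[(1-\varepsilon)\int_{I_s}\tau\,du-s|I_s|-\frac C{Ls}\Big].$$

By (8), this is at least $(1-3\varepsilon)b^2n_0/s$ for large $L$. Summing over the blocks completes the proof. ∎

Fix $0<\kappa<1/6$, and apply the lemma with $n=N-s$ and $N^{1/2+\kappa}<s\le\varepsilon N$. Only a bounded number of values of $q'$ occur, so the excluded $s$ cost $O(N\ln L)$. Since $\varepsilon$ is arbitrary,

$$
2\sum_{N^{1/2+\kappa}<s<N}\int(Z_{N-s}-s)_+\,du\ge(1-2\kappa-o(1))\,b^2N\ln N. \tag{14}
$$

Letting $\kappa\to0$ shows that $\liminf D(N)/(N\ln N)\ge b^2$.

Inequality (13) with $\varepsilon=1/2$ also gives $\int(Z_n-s)_+\,du\ge2\eta(cn/\sqrt q-s)$ for $n\le\eta q'$. Take $N=\lfloor\eta q'\rfloor$, and sum in (12) over $s$ up to a small multiple of $N/\sqrt q$. For all large $k$ this yields

$$
D(\lfloor\eta q_{k+1}\rfloor)\ge c\,q_{k+1}^2/q_k. \tag{15}
$$

Let us proceed to upper bounds. Cutting an orbit into blocks of one fixed large length $q_j$ and using (10), we find $Z_s\ge-\varepsilon s-C_\varepsilon$ everywhere. Hence

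$$Z_{N-s}\le Z_N+\varepsilon s+C_\varepsilon,\qquad -Z_{N+s}\le-Z_N+\varepsilon s+C_\varepsilon.$$

Insert these inequalities into (12) and sum over $s$. After renaming $\varepsilon$, we obtain

$$
D(N)\le(1+\varepsilon)\int W(Z_N)\,du+C_\varepsilon,\qquad W(x)=\min(x^2,2N|x|). \tag{16}
$$

The function $\sqrt W$ is subadditive, so $(\int W(\cdot)\,du)^{1/2}$ satisfies the triangle inequality.

For $N=q_k$, the sum in (10) contributes $N\int_{J_N}W(\tau)\,du$. Splitting this integral at $|u|=N^{-2}$ bounds the contribution by $b^2N\ln N+O(N)$. The remainder in (10) contributes $O(N)$. Thus $D(q_k)\le(b^2+o(1))q_k\ln q_k$, and the first equality in (3) is proved.

For general $N$, with $q_k\le N<q_{k+1}$, we must evaluate

$$G(N)=\sum_{0<h<q_{k+1}}\frac{T_N(h)}h.$$

Related sums occur in the study of $L^2$ discrepancy [16]. Note that $\lambda(v)\le C/v$, and that $\lambda(v)\le Cv\ln(2/v)$ for $v\le1$. Since $\delta_{j+2}\le\delta_j/2$, the sum $\sum_j\lambda(N\delta_j)$ is bounded.

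**Lemma 4.** *For every irrational $\sigma$,*

$$G(N)=N\sum_{j\le k}a_{j+1}\lambda(N\delta_j)+O\big(N\ln(2a_{k+1})\big).$$

*Proof.* We use $T_N(h)\le\|h\sigma\|^{-2}$, where $\|\cdot\|$ is the distance to the nearest integer. Divide each range $q_j\le h<q_{j+1}$ into three parts.

For $h>q_{j+1}/2$, the points $h\sigma$ are more than $1/(2q_{j+1})$ away from each other and from zero. They contribute $O(q_{j+1})$. If $j=k$, we use (11) instead and get $O(N)$.

For $h\le q_{j+1}/2$ not divisible by $q_j$, we have $\|h\sigma\|\ge\frac12\|hp_j/q_j\|$. The block $lq_j<h<(l+1)q_j$ contributes $O(q_j/l)$, and all blocks together $O(q_j\ln(2a_{j+1}))$.

For $h=lq_j\le q_{j+1}/2$, replace $\sin^{-2}(\pi l\delta_j)$ by $(\pi l\delta_j)^{-2}+O(1)$ and extend the main sum to all $l\ge1$. The error is again $O(q_j\ln(2a_{j+1}))$, and the main term is

$$\frac{N\lambda(N\delta_j)}{q_j\delta_j}=N\big(a_{j+1}+O(1)\big)\lambda(N\delta_j).$$

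The errors with $j<k$ add up to $O(\sum_{j<k}q_{j+1})=O(N)$. ∎

Let $\tau^H$ and $Z_n^H$ be the moving averages of $\tau$ and $Z_n$ over a window of length $1/H$. Then $\|\tau-\tau^H\|_1\le C/\sqrt H$, and the variation of $\tau^H$ is $O(\sqrt H)$. By Parseval's identity,

$$
\|Z_N^H\|_2^2=2\sum_{h\ge1}|\hat\tau(h)|^2\,T_N(h)\Big(\frac{\sin(\pi h/H)}{\pi h/H}\Big)^2. \tag{17}
$$

Take $H=N^2$. Then $\|Z_N-Z_N^H\|_1=O(1)$, so $\int W(Z_N-Z_N^H)\,du=O(N)$. By (9), (11) and partial summation, the terms with $h\ge q_{k+1}$ in (17) total at most $(b^2+o(1))N\ln N$. Any fixed finite set of $h$ contributes $O(1)$. Therefore (16) gives, for every irrational $\sigma$,

$$
D(N)\le(b^2+o(1))\,[N\ln N+G(N)]. \tag{18}
$$

We can now prove (4). The lower bound follows from (15), and for $\nu=\infty$ the upper bound follows from $D(N)\le CN^2$. Otherwise take $\nu'>\nu$, so that $q_{j+1}\le Cq_j^{\nu'}$. In Lemma 4, a term with $j<k$ is at most $Cq_{j+1}^2/q_j\le Cq_{j+1}^{2-1/\nu'}$. The term with $j=k$ is at most $CN^2q_k^{-1}\ln N$. Thus $G(N)\le CN^{2-1/\nu'}\ln N$, and (4) follows from (18).

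Next we show that (18) is an asymptotic equality when $\nu=1$. In this case every $n$ is a sum of $n^{o(1)}$ denominators $q_j$, by the greedy algorithm. The Denjoy–Koksma inequality gives $\|Z_n^H\|_\infty\le C\sqrt H\,n^{o(1)}$. Taking $H=n$, we get $\|Z_n\|_1\le n^{1/2+o(1)}$.

In the terms of (12) with $s\le N^{1/2+\kappa}$, replace $Z_{N\pm s}$ by $Z_N$. The total error is at most $4\sum_s\|Z_s\|_1$, which is $o(N)$ because $\kappa<1/6$. Then replace $Z_N$ by $Z_N^H$ with $H=N^{1+\kappa}$. By Jensen's inequality, this can only decrease the terms. Since $\|Z_N^H\|_\infty\le N^{1/2+\kappa}$ for large $N$, their sum is now at least

$$2\sum_{s\ge1}\int(|Z_N^H|-s)_+\,du\ge\big(\|Z_N^H\|_2-1\big)_+^2.$$

We have $q_{k+1}=o(H)$, so (17) gives $\|Z_N^H\|_2^2\ge(b^2-\varepsilon)G(N)-C_\varepsilon$. Add the terms estimated in (14), and let $\varepsilon,\kappa\to0$. Together with (18) and Lemma 4, this yields

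$$
D(N)\sim b^2N\Big[\ln N+\sum_{j\le k}a_{j+1}\lambda(N\delta_j)\Big]. \tag{19}
$$

The function $v\lambda(v)$ is Lipschitz and $\sum_{j\le k}a_{j+1}=N^{o(1)}$, so $N=\lfloor t\rfloor$ may be replaced by $t$. For $j>k$,

$$a_{j+1}\lambda(t\delta_j)\le C\frac t{q_j}\ln\frac{4q_{j+1}}t\le C\frac t{q_j}\Big(2\ln\frac{4q_j}t+o(\ln t)\Big),$$

and these terms total $o(\ln t)$. This proves (5).

It remains to find the upper limit in (3). If $A=\infty$, it is infinite by (15), because $\ln q_{k+1}\le\ln q_k+\ln(2a_{k+1})$. If $A<\infty$, then $\nu=1$. Let $\lambda$ attain its maximum at $v_*$. The times $t=v_*/\delta_j$ satisfy $\ln t\sim\ln q_j$, so (5) shows that the upper limit is at least $K(1+\Lambda A)$.

For the opposite inequality, fix a large $L$ and consider the sum in (19). The terms with $N\delta_j\notin[1/L,L]$ total $O(L^{-1/2}\ln N)$. The terms with $a_{j+1}\le L^2$ total $O(L^2)$. At most one term remains, because $\delta_{j-1}>a_{j+1}\delta_j$, and it does not exceed $\Lambda(A+o(1))\ln N$. Letting $L\to\infty$ completes the proof of Theorem 1. ∎

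*Proof of Theorem 2.* When the $a_j$ are bounded, any $n$ consecutive points of an orbit are at least $c/n$ apart. Hence at most one of the corresponding return times exceeds $C\sqrt n$. We claim that

$$
Z_n(u)=\max_{i<n}\tau(u+i\sigma)+O(\sqrt n). \tag{20}
$$

For $n=q_k$ this is (10). In general, split off the first $q_k$ terms, where $q_k\le n<q_{k+1}$. The smaller of the maxima over the two pieces is $O(\sqrt n)$. So the worst error $e_n$ in (20) satisfies $e_n\le e_{n-q_k}+C\sqrt n$. Since $n-q_k\le(1-c)n$, iteration proves (20).

Let $M$ be the length of the longest interval in $[0,t]$ without a crossing. The interval $[0,t]$ consists of $O(t)$ complete turns and at most two incomplete ones. At most one of all these turns lasts longer than $C\sqrt t$. Applying (20) to the complete turns gives

$$
t-n(t)=M+O(\sqrt t), \tag{21}
$$

uniformly in the initial position.

Let $C\sqrt t\le s<t$. A turn of duration $\tau>s$ overlaps $[0,t]$ by more than $s$ exactly when it starts in $(s-\tau,\,t-s)$. There is at most one such turn. Hence, by (8),

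$$\mathrm{Prob}(M>s)=\int_{I_s}(t+\tau-2s)\,du=\frac{b^2t}{s^2}\Big(1+O\Big(\frac{\ln s}s\Big)\Big).$$

Since $0\le M\le t$, integration against $m s^{m-1}ds$ gives $\langle M^m\rangle=O(t^{m/2})$ for $m<2$, $\langle M^2\rangle=b^2t\ln t+O(t)$, and $\langle M^m\rangle\sim\frac m{m-2}b^2t^{m-1}$ for $m>2$.

By Lemma 2 and (21), $X=\bar V\bar\tau M+O(\sqrt t)$. This transfers the tail and the moments to $X$. For $m=2$ the error is $O(\sqrt t\,\langle M\rangle+t)=O(t)$. The lower bound for $m<2$ follows from the tail at a large fixed multiple of $\sqrt t$. ∎

These results bear directly on the numerical observations of [1]. The logarithmic slope of $\sqrt{t\ln t}$ is $\frac12+\frac1{2\ln t}$, which equals $0.6$ near $t=150$ and then decreases slowly. This is consistent both with the fitted exponent and with the deficit at large times, which was attributed there to sampling. The special flow used as a model in [1] satisfies (7) with $b^2=1/4$. For it the variance of the number of turns is $\frac14N\ln N+O(N)$. By (4), the upper exponent of $\zeta$ equals $0.6$ only for directions with $\nu=5/4$.

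The analogy with Lévy statistics holds in part. Relation (21) is a deterministic version of the single-big-jump principle [17], and the exponent $m-1$ in (6) is the one expected for a random walk with the same delays. In such a walk, however, all delays from $1$ to $t$ feed the logarithm, and the core of the cloud is Gaussian with width of order $\sqrt{t\ln t}$ [18]. In a flow with bounded $a_j$, delays shorter than $\sqrt t$ arrive so regularly that they add only $O(t)$ to the variance. The core has width of order $\sqrt t$, and every limit law of $X/\sqrt t$ is bounded on one side and has the tail $K/x^2$ on the other. By convergence of types, no normalization produces a Gaussian limit.

In conclusion, the anomalous transport in eddy-free flow past a lattice of obstacles has two sources. Single passages along the wall set the minimal rate $Kt\ln t$ for every irrational direction. Good rational approximations of the direction add bursts, whose size is given by (3)–(5). We have verified the eddy-free property for thin cylinders; for the radius $1/6$ of [1] it rests on the numerical flow pattern described there. We have not addressed the type of the Fourier spectrum or the effect of molecular diffusion.

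---

[1] M. A. Zaks and A. V. Straube, Phys. Rev. Lett. **89**, 244101 (2002).

[2] M. A. Zaks and A. Nepomnyashchy, Proc. Natl. Acad. Sci. USA **116**, 18245 (2019).

[3] M. A. Zaks and A. Nepomnyashchy, arXiv:2510.00198.

[4] P. G. Saffman, J. Fluid Mech. **6**, 321 (1959).

[5] A. Ya. Khinchin, *Continued Fractions* (University of Chicago Press, 1964).

[6] H. Hasimoto, J. Fluid Mech. **5**, 317 (1959).

[7] G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers*, 5th ed. (Oxford, 1979).

[8] A. V. Kochergin, Mat. Sb. **96**, 471 (1975).

[9] K. Frączek and M. Kim, arXiv:2112.13030.

[10] D. Dolgopyat and B. Fayad, arXiv:2006.11748, Sec. 2, and references therein.

[11] J.-P. Conze, S. Isola, and S. Le Borgne, arXiv:1705.10550.

[12] M. R. Herman, Publ. Math. IHÉS **49**, 5 (1979).

[13] H. L. Montgomery and R. C. Vaughan, Mathematika **20**, 119 (1973).

[14] D. J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes*, Vol. I (Springer, 2003).

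[15] H. L. Montgomery, *Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis* (AMS, 1994).

[16] B. Borda, arXiv:2112.01802.

[17] A. Vezzani, E. Barkai, and R. Burioni, Phys. Rev. E **100**, 012108 (2019).

[18] J.-P. Bouchaud and A. Georges, Phys. Rep. **195**, 127 (1990).
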